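# On Schneider's vanishing theorem and Gaussian maps in small codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb P^N$ be a projective manifold of dimension $n$ with $N\le 2n-1$. Schneider proved that $S^m\Omega_X(k)$ has no global sections if $k<m$. We determine the sections in the next two twists: for $k\le m+1$ they all come from a Gaussian map. In particular the first and the second Gaussian map of $\mathcal O_X(1)$ are bijective. Both numerical bounds are optimal. We give applications to the equations of $X$ and to its conormal bundle.

## 1. Introduction

### 1.A. The main result

Let $X\subset\mathbb P^N$ be a projective manifold of dimension $n$ with $N\le 2n-1$. By Barth's theorem [Bar70] it carries no holomorphic $1$-form. Schneider [Sch92] showed more generally that
$$H^0(X,S^m\Omega_X(k))=0\qquad\forall\ k<m,$$
and Brotbek [Bro11] extended this to other differential equations. The bound on $k$ cannot be improved, since the second fundamental form turns a quadric containing $X$ into a section of $S^2\Omega_X(2)$. This paper deals with the question that remains.

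**1.1. Problem.** *Suppose that $N\le 2n-1$. Determine $H^0(X,S^m\Omega_X(k))$ in the first twists not covered by Schneider's theorem.*

Bogomolov and De Oliveira [BDO08] studied the case $k=m$ by means of the tangent variety. For $n>\frac23(N-1)$ they describe the sections by polynomials on $\mathbb P^N$ (see also [DOL19]). For $k=m+1$ the results I know concern special varieties, such as complete intersections and flag varieties [Wah97], [Kum92], or depend on vanishing theorems for the conormal bundle which need a much smaller codimension [PLS87], [Ein88].

Let $\Delta\subset X\times X$ be the diagonal and set $\mathcal O(a,b):=\mathcal O_X(a)\boxtimes\mathcal O_X(b)$. Taking the leading term along $\Delta$ defines Wahl's Gaussian maps
$$\gamma^m_{a,b}:H^0(X\times X,\mathcal I_\Delta^m(a,b))\to H^0(X,S^m\Omega_X(a+b)).$$
They answer Problem 1.1 in the whole range of Schneider's theorem.

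**1.2. Theorem.** *Let $X\subset\mathbb P^N$ be a projective manifold of dimension $n$ with $N\le 2n-1$. Let $m\ge0$ and $k\le m+1$. Then*
$$\gamma^m_{\lfloor k/2\rfloor,\lceil k/2\rceil}:H^0\big(X\times X,\mathcal I_\Delta^m(\lfloor k/2\rfloor,\lceil k/2\rceil)\big)\to H^0(X,S^m\Omega_X(k))$$
*is surjective.*

**1.3. Corollary.** *In the situation of Theorem 1.2, set $W:=H^0(X,\mathcal O_X(1))$.*

*a) The map $\bigwedge^2W\to H^0(X,\Omega_X(2))$, $f\wedge g\mapsto f\,dg-g\,df$, is bijective.*

*b) The second Gaussian map identifies $H^0(X,S^2\Omega_X(2))$ with the kernel of $S^2W\to H^0(X,\mathcal O_X(2))$.*

*c) If $m$ is odd, then $H^0(X,S^m\Omega_X(m))=0$. If $m=2a$, then $\gamma^{2a}_{a,a}$ is bijective.*

We do not assume that $X$ is linearly normal. The theorem fails for $N=2n$ in every dimension, and it fails for $k=m+2$ (Example 4.1).

Two stronger conjectures in this area are not proved here: that $\bigoplus_mH^0(X,S^m\Omega_X(m))$ is generated by quadrics when $n>\frac23(N-1)$ [DOL19], and Zak's conjecture on $k$-normality.

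### 1.B. The technique

As in [BDO08] we view a symmetric differential as a section of a line bundle on a family of tangent spaces. The family of tangent lines is a divisor $T$ in the family $P$ of all secant lines. We extend the section from $T$ to $P$.

The fibres of $P\to\mathbb P^N$ have dimension at least two, so the obstruction vanishes if it lies in a line bundle that is negative on these fibres. This suffices for $k\le m$. We gain one more twist from the involution exchanging the two points on a secant line: it provides an extension to the double divisor $2T$ for free.

The result is a function on the product of two copies of the affine cone over $X$. Its bihomogeneous components do not *a priori* vanish to order $m$ along $\Delta$. We prove that they do by degenerating $X$ to the graph of its second fundamental form.

### 1.C. Generalisations and applications

In smaller codimension the differentials of even order correspond to equations of $X$. The second fundamental form $N_X^*\to S^2\Omega_X$ induces maps
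$$\Lambda:H^0(\mathbb P^N,\mathcal I_X^a(k))\to H^0(X,S^aN_X^*(k))\to H^0(X,S^{2a}\Omega_X(k)).$$

**1.4. Theorem.** *Let $X\subsetneq\mathbb P^N$ be a nondegenerate projective manifold of dimension $n$ with $3n\ge2N$. Then $\Lambda$ is bijective for $k=2a$ and $k=2a+1$. In particular $H^0(X,N_X^*(3))$ and $H^0(X,S^2\Omega_X(3))$ are both isomorphic to the space of cubics containing $X$.*

For $k=2a$ this is a variant of the polynomial description in [BDO08], [DOL19]. The new case is $k=2a+1$.

Corollary 1.3.a) is the degree zero part of a theorem of Barth type. We denote by $H^q(X\times X,\mathcal O(1,1))^-$ the anti-invariant part for the exchange of factors. By the Künneth formula it is the part of degree $q$ of the graded exterior square of $H^*(X,\mathcal O_X(1))$.

**1.5. Theorem.** *Let $X\subset\mathbb P^N$ be a projective manifold of dimension $n$ with $N\le 2n-1$. The Gaussian map*
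$$H^q(X\times X,\mathcal O(1,1))^-\to H^q(X,\Omega_X(2))$$
*is bijective for $q<2n-N$ and injective for $q=2n-N$.*

Peternell, Le Potier and Schneider [PLS87] approach quadratic normality through the cohomology of the conormal bundle. The two questions turn out to be equivalent.

**1.6. Corollary.** *Let $X\subset\mathbb P^N$ be a nondegenerate, linearly normal projective manifold of dimension $n$ with $N\le2n-1$. Then*
$$H^1(X,N_X^*(2))\simeq H^1(\mathbb P^N,\mathcal I_X(2)).$$

## 2. Notation and basic material

The ground field is $\mathbb C$, and manifolds are connected. We set $V:=\mathbb C^{N+1}$, and projective bundles parametrise lines. From now on $X\subset\mathbb P^N=\mathbb P(V)$ is a projective manifold of dimension $n$ with $N\le2n-1$.

If $X$ is a linear subspace, our statements follow from Bott's formulae, since then $H^0(X,S^m\Omega_X(k))=0$ for $k<2m$. We therefore assume that $X$ is not linear. In particular $n\ge2$.

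### 2.A. Functions on the product of cones

Let $\hat X\subset V$ be the affine cone over $X$ and set $U:=\hat X\setminus\{0\}$. We denote by $\hat T_x\subset V$ the tangent space of $U$ at $x$. A section $\varphi$ of $S^m\Omega_X(k)$ is the same as a regular function $\varphi(x)(v)$ of $x\in U$ and $v\in\hat T_x$ which is homogeneous of degree $k-m$ in $x$ and of degree $m$ in $v$, and satisfies
$$\varphi(x)(v+\lambda x)=\varphi(x)(v)\qquad\forall\ \lambda\in\mathbb C.\tag{1}$$

The regular functions on $U\times U$ that are homogeneous of total degree $k$ form the space
$$A_k=\bigoplus_{a+b=k}H^0(X\times X,\mathcal O(a,b)).$$
We write $\Phi=\sum\Phi_{a,b}$ for the decomposition of $\Phi\in A_k$, and we use two orders of vanishing:

- $\operatorname{ord}\Phi$ is the order of $\Phi$ along the diagonal $\Delta_U\subset U\times U$;
- $\nu(\Phi)$ is the minimum of the orders of the sections $\Phi_{a,b}$ along $\Delta\subset X\times X$.

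Clearly $\operatorname{ord}\Phi\ge\nu(\Phi)$. If $j\le\nu(\Phi)$, we define the *symbol*
$$\sigma_j(\Phi)(r,s):=\sum_{a+b=k}\gamma^j_{a,b}(\Phi_{a,b})\,r^as^b.$$
It is a binary form with coefficients in $H^0(X,S^j\Omega_X(k))$, and it is non-zero if and only if $j=\nu(\Phi)$. The term of order $j$ of $\Phi$ along $\Delta_U$ is $\sigma_j(\Phi)(1,1)$.

We denote by $\iota$ the exchange of the two factors. It acts by $(-1)^m$ on terms of order $m$ along either diagonal. We denote by $\theta$ the vector field on $U\times U$ whose value at $(x,y)$ is $(-x,y)$. Thus
$$\theta\Phi=\sum(b-a)\Phi_{a,b},\qquad \sigma_j(\theta\Phi)=(s\partial_s-r\partial_r)\,\sigma_j(\Phi),\tag{2}$$
and $\theta$ anticommutes with $\iota$.

### 2.B. The secant bundle

We recall a construction that goes back to Schwarzenberger [Schw64]. Let $B\to X\times X$ be the blow-up of $\Delta$, with exceptional divisor $E$. The ideal of $\Delta$ is generated by the coordinates of $x\wedge y$, so $B$ maps to the Grassmannian of lines. Let $\mathcal S\subset V\otimes\mathcal O_B$ be the corresponding subbundle of rank two. The manifold $P:=\mathbb P(\mathcal S)$ has dimension $2n+1$ and comes with morphisms
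$$\pi:P\to B,\qquad f:P\to\mathbb P^N.$$
We denote by $H_1,H_2$ the pull-backs of $\mathcal O_X(1)$ from the two factors, by $H$ the class of $f^*\mathcal O_{\mathbb P^N}(1)$ and by $L$ the class of $\det\mathcal S^*$.

We describe sections by homogeneous functions. For a point $\beta\in B$ over $([x],[y])$, choose non-zero vectors $p\in\mathcal S_\beta$ and $\omega\in\bigwedge^2\mathcal S_\beta$. A section of $aH_1+bH_2+uH+vL$ is a function of $(\beta;x,y,p,\omega)$ that is homogeneous of degrees $(a,b,u,v)$ in $(x,y,p,\omega)$. We omit $\beta$ from the notation. The functions
$$\frac{x\wedge y}{\omega},\qquad\frac{x\wedge p}{\omega},\qquad\frac{y\wedge p}{\omega}$$
define the divisor $T:=\pi^{-1}(E)$ and the two sections $S_1,S_2$ of $\pi$ where $[p]=[x]$ and $[p]=[y]$ respectively. Hence
$$T\sim H_1+H_2-L,\qquad S_i\sim H_i+H-L.\tag{3}$$

The involution $\iota$ lifts to $P$. It fixes $T$ pointwise, so it acts by $-1$ on the conormal bundle of $T$, and it exchanges $S_1$ and $S_2$. If $a=b$, we let $\iota$ act on $aH_1+bH_2+uH+vL$ by exchanging $x$ and $y$. This action is trivial on the fibres over $T$.

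**2.1. Lemma.** *For all $l\ge1$ and $u\in\mathbb Z$ one has*
$$H^i(P,uH-lL)=0\qquad\forall\ i\le2n-N.$$

*Proof.* The line bundle $L$ is globally generated. Since $X$ is not linear, a general secant line meets $X$ in a finite set. Thus the morphism from $P$ to the product of $\mathbb P^N$ and the Grassmannian is generically finite onto its image, and $L$ is $f$-nef and $f$-big. The relative Kawamata–Viehweg theorem [KMM87, Thm. 1-2-3] gives $R^jf_*\mathcal O_P(K_P+lL)=0$ for $j>0$. By Serre duality the dual of $H^i(P,uH-lL)$ is therefore
$$H^{2n+1-i}\big(\mathbb P^N,f_*\mathcal O_P(K_P+lL)\otimes\mathcal O_{\mathbb P^N}(-u)\big),$$
which is zero when $2n+1-i>N$. $\square$

We will also use the following classical results.

**2.2. Theorem.** *Let $X\subset\mathbb P^N$ be a projective manifold of dimension $n$.*

*a) [FH79] If the secant variety of $X$ has dimension at most $2n$, it is the union of the embedded tangent spaces of $X$.*

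*b) [Zak93] If $X$ is nondegenerate, the locus where a given hyperplane is tangent to $X$ has dimension at most $N-n-1$.*

## 3. Functions vanishing along the diagonal

Theorem 1.2 rests on the following extension property.

**3.1. Proposition.** *Let $k\le m+1$ and $\varphi\in H^0(X,S^m\Omega_X(k))$. There exists $\Phi\in A_k$ with $\operatorname{ord}\Phi\ge m$ and $\iota^*\Phi=(-1)^m\Phi$ whose term of order $m$ along $\Delta_U$ is $\varphi$.*

*Proof.* Set $l:=m+2-k\ge1$ and $u:=m+l+2$. Consider the line bundle
$$\mathcal L:=2H_1+2H_2+uH-(l+2)L.$$
By (3) we have $\mathcal L-2T\sim uH-lL$.

*Step 1. A section on $2T$.* Over $T$ we have $y=\lambda x$ with $\lambda\in\mathbb C^*$. The formula
$$\tau_0(x,\lambda x,p,\omega):=\lambda^2\,\varphi(x)(p)\left(\frac{x\wedge p}{\omega}\right)^{l+2}$$
defines a section of $\mathcal L|_T$, because $k-m+l=2$.

Choose local lifts of $\tau_0$ to $\mathcal L$ and average them under $\iota$. The difference of two such lifts is an invariant section of $\mathcal L-T$. Since $\iota$ acts by $-1$ on $(\mathcal L-T)|_T$, this difference vanishes on $2T$. Thus the lifts glue to a section of $\mathcal L|_{2T}$.

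*Step 2. The extension.* Since $2n-N\ge1$, Lemma 2.1 gives $H^1(P,\mathcal L-2T)=0$. Hence $\tau_0$ extends to a section $\tau\in H^0(P,\mathcal L)$. For $x,y\in U$ with $[x]\ne[y]$ we set
$$\Phi(x,y):=\tau(x,\,y,\,y-x,\,x\wedge y).$$
This function is homogeneous of total degree $4+u-2(l+2)=k$. The locus $[x]=[y]$ has codimension $n\ge2$ in the manifold $U\times U$, so $\Phi$ extends to an element of $A_k$.

*Step 3. The leading term.* Let $y(\varepsilon)$ be an arc in $U$ with $y(0)=x$ and $y'(0)=v\notin\mathbb Cx$. Write $y(\varepsilon)-x=\varepsilon p_\varepsilon$. Then $p_0=v$ and $x\wedge y(\varepsilon)=\varepsilon\,x\wedge p_\varepsilon$. By homogeneity
$$\Phi(x,y(\varepsilon))=\varepsilon^{u-l-2}\,\tau(x,y(\varepsilon),p_\varepsilon,x\wedge p_\varepsilon)=\varepsilon^m\varphi(x)(v)+O(\varepsilon^{m+1}).$$
Thus $\operatorname{ord}\Phi\ge m$ and the term of order $m$ is $\varphi$. Replacing $\Phi$ by $\frac12(\Phi+(-1)^m\iota^*\Phi)$ does not change this term. $\square$

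We now study functions whose order is at least their degree. Let
$$\delta:U\times U\to V,\qquad(x,y)\mapsto y-x.$$

**3.2. Lemma.** *Let $\Psi\in A_k$. If $\operatorname{ord}\Psi\ge k$, then $\Psi$ is constant on every irreducible component of $\delta^{-1}(p)$ for $p\notin\hat X$. If $\operatorname{ord}\Psi>k$, then $\Psi=0$.*

*Proof.* For $p\notin\hat X$ the fibre $\delta^{-1}(p)$ is closed in $V\times V$. Its components have dimension at least $2n+1-N\ge2$.

If $(x,y)$ tends to infinity in this fibre, then $(x,y)/|x|$ stays in a compact subset of $U\times U$. The ideal of $\Delta_U$ is generated by the coordinates of $y-x$. So for an integer $\mu\le\operatorname{ord}\Psi$ there is a constant $C$ such that
$$|\Psi(x,y)|=|x|^k\left|\Psi\Big(\frac{x}{|x|},\frac y{|x|}\Big)\right|\le C\,|p|^\mu\,|x|^{k-\mu}.$$
Taking $\mu=k$ shows that $\Psi$ is bounded, hence constant, on each component of the affine variety $\delta^{-1}(p)$. If we can take $\mu=k+1$, these constants are zero. Since $X$ is not linear, the fibres under consideration cover a dense subset of $U\times U$. $\square$

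**3.3. Lemma.** *Let $\Psi\in A_k$ with $\operatorname{ord}\Psi\ge k$, and let $0\le j\le\min(k,\nu(\Psi))$. If $j$ is odd, then $\sigma_j(\Psi)=0$. If $j$ is even, then*
$$\sigma_j(\Psi)=c\,(rs)^{j/2}(s-r)^{k-j}$$
*for some $c\in H^0(X,S^j\Omega_X(k))$.*

*Proof.* It is enough to prove this at a general point $o\in X$. Choose coordinates $V=\mathbb C\times\mathbb C^n\times\mathbb C^{N-n}$ such that $o=[1,0,0]$ and $U$ is locally parametrised by $r\,(1,u,g(u))$, where
$$g(u)=q(u)+O(|u|^3).$$
The quadratic map $q$ is the second fundamental form at $o$. Let $\rho$ be the generic rank of $dq$.

*Step 1. The rank of $\delta$.* The union of the tangent spaces of $U$ is locally parametrised by
$$(u,r,\xi)\mapsto r\,(1,u,g(u))+(0,\xi,dg_u(\xi)).$$
At $u=0$ and for general $\xi$, this map has rank $n+1+\rho$. Since $o$ is general, Theorem 2.2.a) shows that $\delta$ has generic rank $n+1+\rho$. By Lemma 3.2 the map $(\delta,\Psi)$ has the same generic rank.

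*Step 2. The degeneration.* Substitute
$$x=r\,(1,\varepsilon\xi,g(\varepsilon\xi)),\qquad y=s\,(1,\varepsilon\xi',g(\varepsilon\xi')),\tag{4}$$
and consider the following functions of $(r,s,\xi,\xi')$:
$$\delta_\varepsilon:=\Big(s-r,\ \ s\xi'-r\xi,\ \ \frac{s\,g(\varepsilon\xi')-r\,g(\varepsilon\xi)}{\varepsilon^2}\Big),\qquad\Psi_\varepsilon:=\varepsilon^{-j}\,\Psi(x,y).$$
Both extend holomorphically to $\varepsilon=0$. For $\varepsilon\ne0$ the map $(\delta_\varepsilon,\Psi_\varepsilon)$ has rank at most $n+1+\rho$ by Step 1. The same therefore holds for $\varepsilon=0$.

Where $r\ne s$ we use the coordinates $r$, $s$, $z:=s\xi'-r\xi$ and $v:=\xi'-\xi$. A direct computation gives
$$s\,q(\xi')-r\,q(\xi)=\frac{q(z)-rs\,q(v)}{s-r}.\tag{5}$$
Hence $\delta_0$ has generic rank $n+1+\rho$. It follows that at a general point the function
$$\Psi_0=\sigma_j(\Psi)(r,s)(v)$$
is locally constant along the fibres of $\delta_0$.

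*Step 3. The conclusion.* By (5) the map $\delta_0$ is constant on the curves where $s-r$, $z$ and $v_0:=\sqrt{rs}\,v$ are fixed. Thus
$$(rs)^{-j/2}\,\sigma_j(\Psi)(r,s)(v_0)$$
is annihilated by $\partial_r+\partial_s$. It is homogeneous of degree $k-j$ in $(r,s)$, so it equals $c(v_0)(s-r)^{k-j}$. If $j$ is odd, then $c=0$ because $\sigma_j(\Psi)$ is a polynomial in $r$ and $s$. $\square$

## 4. Twisted symmetric differentials

*Proof of Theorem 1.2.* Let $\varphi\in H^0(X,S^m\Omega_X(k))$ be non-zero, and let $\Phi\in A_k$ be given by Proposition 3.1. Since $\Phi\ne0$, Lemma 3.2 shows that $k\ge m$. So $k\in\{m,m+1\}$.

*Step 1. We have $\operatorname{ord}\theta\Phi\ge m+1$.* We first check that $\operatorname{ord}\theta\Phi\ge m$, which is clear if $m=0$. For $m\ge1$ note that $\theta(y-x)=x+y$ equals $2x$ on $\Delta_U$. So the term of order $m-1$ of $\theta\Phi$ is the derivative of $v\mapsto\varphi(x)(v)$ in the direction $2x$. It vanishes by (1).

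Moreover $\iota^*(\theta\Phi)=(-1)^{m+1}\theta\Phi$, so the term of order $m$ vanishes too. Since $m+1\ge k$, Lemma 3.3 applies to $\theta\Phi$.

*Step 2. We have $\nu(\Phi)\ge m$.* Suppose that $j:=\nu(\Phi)<m$. Then $\sigma_j(\Phi)\neq0$, but $\sigma_j(\Phi)(1,1)=0$ because $\operatorname{ord}\Phi>j$. Consider the vector-valued function
$$F(\alpha):=\sigma_j(\Phi)(e^{-i\alpha},e^{i\alpha}),\qquad\alpha\in\mathbb R.$$
We have $F(0)=0$ and $F(\pi)=(-1)^kF(0)=0$. By (2) and Lemma 3.3 there is a section $c'\in H^0(X,S^j\Omega_X(k))$ such that
$$F'(\alpha)=c'\,(\sin\alpha)^{k-j}.$$
The integral of $(\sin\alpha)^{k-j}$ over $[0,\pi]$ is positive, so $c'=0$. Thus $F=0$ and $\sigma_j(\Phi)=0$, a contradiction.

*Step 3. The conclusion.* By Step 2 we have
$$\varphi=\sum_{a+b=k}\gamma^m_{a,b}(\Phi_{a,b}).$$
Since $k-m\le1$, Lemma 3.3 shows that $\sigma_m(\theta\Phi)$ contains only monomials $r^as^b$ with $|a-b|\le1$. By (2) the terms of the sum with $|a-b|\ge2$ are therefore zero. Finally $\gamma^m_{a,b}$ and $\gamma^m_{b,a}$ have the same image, as one sees by exchanging the factors. $\square$

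*Proof of Corollary 1.3.* By Lemma 3.2 we have
$$H^0(X\times X,\mathcal I_\Delta^m(a,b))=0\qquad\forall\ m>a+b.\tag{6}$$
Together with Theorem 1.2 this shows that $\gamma^{2a}_{a,a}$ is bijective. If $m=a+b$ is odd, then $\gamma^m_{a,b}=0$ by Lemma 3.3, so $H^0(X,S^m\Omega_X(m))=0$. This proves c).

A non-zero element of $\bigwedge^2W\subset H^0(X\times X,\mathcal O(1,1))$ has odd order along $\Delta$, hence order one by (6). A non-zero element of $S^2W$ has even order, and this order is positive exactly when its image in $H^0(X,\mathcal O_X(2))$ is zero. Thus a) and b) follow from the surjectivity of $\gamma^1_{1,1}$ and the bijectivity of $\gamma^2_{1,1}$. $\square$

*Proof of Theorem 1.4.* Set $e:=N-n\geq 1$. The hypothesis reads $n\ge2e$, so $N\le 2n-1$.

*Step 1. If $\Psi\in A_k$ and $\operatorname{ord}\Psi\ge k$, then $\Psi=G\circ\delta$ for a form $G$ of degree $k$.*

The map $\delta$ fails to be a submersion at $(x,y)$ exactly when some hyperplane is tangent to $X$ at both $[x]$ and $[y]$. The hyperplanes tangent at $[x]$ form a $\mathbb P^{e-1}$. By Theorem 2.2.b), the corresponding points $[y]$ form a set of dimension at most $2e-2\le n-2$. So $\delta$ is a submersion on an open set $M\subset U\times U$ whose complement has codimension at least two.

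Let $Z_k\subset A_k$ be the space of functions whose differential vanishes on $\ker d\delta$ over $M$. By Lemma 3.2 we have $\Psi\in Z_k$. Every $\Psi\in Z_k$ satisfies $d\Psi=\sum\Psi_i\,d\delta_i$ for unique regular functions $\Psi_i$ on $M$, and these extend to elements of $A_{k-1}$.

Locally on $M$ the function $\Psi$ is the pull-back of a holomorphic function on an open subset of $V$, and the $\Psi_i$ are the pull-backs of its partial derivatives. Hence $\Psi_i\in Z_{k-1}$. Euler's formula gives $k\Psi=\sum\delta_i\Psi_i$. Since $A_0=\mathbb C$, the claim follows by induction on $k$.

*Step 2. The symbol of $G\circ\delta$.* Let $G\ne0$ be a form of degree $k$ that vanishes to order exactly $b$ along $X$. We use the notation of the proof of Lemma 3.3 and write points of $V$ as $(p_0,p',p'')$. Near $o$ the manifold $X$ is defined by the components of
$$w:=p''/p_0-g(p'/p_0).$$
For $p=y-x$, with $x,y$ as in (4), formula (5) gives
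$$w=-\varepsilon^2\,\frac{rs}{(s-r)^2}\,q(v)+O(\varepsilon^3).$$
If $G_b$ is the leading form of $G$ at $o$ in the variables $w$, we obtain
$$G(y-x)=\varepsilon^{2b}(-rs)^b(s-r)^{k-2b}\,G_b(q(v))+O(\varepsilon^{2b+1}).$$
Since $\delta$ is dominant we have $\rho=e$. So $q$ is dominant and $G_b\circ q\ne0$. Therefore $\nu(G\circ\delta)=2b$, and for $G\in H^0(\mathbb P^N,\mathcal I_X^a(k))$ we have
$$\sigma_{2a}(G\circ\delta)=(-rs)^a(s-r)^{k-2a}\,\Lambda(G).\tag{7}$$

*Step 3. The conclusion.* If $\Lambda(G)=0$, then $\nu(G\circ\delta)\ge2a+2>k$ by Step 2. Thus $G\circ\delta=0$ by Lemma 3.2, and $G=0$.

Now let $\varphi\in H^0(X,S^{2a}\Omega_X(k))$, and take $\Phi$ as in the proof of Theorem 1.2, so that $\nu(\Phi)\ge2a$.

If $k=2a$, Steps 1 and 2 give $\Phi=G\circ\delta$ with $G\in H^0(\mathbb P^N,\mathcal I_X^a(k))$. By (7) we have $\varphi=(-1)^a\Lambda(G)$.

If $k=2a+1$, they give $\theta\Phi=G\circ\delta$ with $G\in H^0(\mathbb P^N,\mathcal I_X^a(k))$. The operator $s\partial_s-r\partial_r$ is injective on binary forms of odd degree, so (2) and (7) yield
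$$\sigma_{2a}(\Phi)=(-rs)^a(s+r)\,\Lambda(G).$$
Hence $\varphi=2(-1)^a\Lambda(G)$.

Finally $N_X^*\to S^2\Omega_X$ is injective because $q$ is dominant. So for $a=1$ both maps in the definition of $\Lambda$ are bijective. $\square$

**4.1. Example.** a) Let $\mathcal E$ be a stable vector bundle of rank $n$ and degree $2n+1$ on an elliptic curve. Its slope is larger than two, so the associated scroll $X$ is embedded in $\mathbb P^{2n}$ by the $2n+1$ sections of $\mathcal E$. It carries a non-zero holomorphic $1$-form, hence
$$h^0(X,\Omega_X(2))\ge h^0(S^2\mathcal E)=(n+1)(2n+1)>\binom{2n+1}{2}.$$
Thus Corollary 1.3.a) and Theorem 1.2 fail for $N=2n$.

b) The Palatini scroll is a smooth threefold in $\mathbb P^5$ which is linearly normal but not quadratically normal (see [DMS08]). For this threefold $\gamma^0_{1,1}$ is not surjective. So the condition $k\le m+1$ cannot be replaced by $k\le m+2$.

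## 5. The higher cohomology of $\Omega_X(2)$

The sheaf $\mathcal O(1,1)/\mathcal I_\Delta^3(1,1)$ is supported on $\Delta$. It has a filtration with graded pieces $\mathcal O_X(2)$, $\Omega_X(2)$ and $S^2\Omega_X(2)$, on which $\iota$ acts by $+1$, $-1$ and $+1$. Its anti-invariant part is therefore $\Omega_X(2)$, and this defines the map in Theorem 1.5.

*Proof of Theorem 1.5.* By the long exact cohomology sequence it suffices to show that
$$H^i(X\times X,\mathcal I_\Delta^3(1,1))^-=0\qquad\forall\ i\le2n-N.$$

*Step 1. Reduction to the secant bundle.* For $t=0,1,2$ set
$$\mathcal M_t:=(4-2t)H+(2t-1)L-t(H_1+H_2),$$
with the action of $\iota$ defined in Section 2.B. Multiplication by the anti-invariant function $((x\wedge y)/\omega)^3$ identifies $\mathcal M_2$ with $\mathcal O_P(H_1+H_2-3T)$. Pushing forward to $X\times X$ we obtain
$$H^i(P,\mathcal M_2)^+\simeq H^i(X\times X,\mathcal I_\Delta^3(1,1))^-,$$
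where $+$ denotes the invariant part.

The divisor $S:=S_1+S_2$ has the invariant equation $(x\wedge p)(y\wedge p)/\omega^2$. By (3) it gives equivariant exact sequences
$$0\to\mathcal M_{t+1}\to\mathcal M_t\to\mathcal M_t|_S\to0\qquad(t=0,1).$$
Lemma 2.1 gives $H^i(P,\mathcal M_0)=0$ for $i\le2n-N$. So it remains to prove that $H^i(S,\mathcal M_t|_S)^+=0$ for $t=0,1$ and $i<2n-N$.

*Step 2. The computation.* In the Mayer–Vietoris sequence
$$0\to\mathcal M_t|_S\to\mathcal M_t|_{S_1}\oplus\mathcal M_t|_{S_2}\to\mathcal M_t|_{S_1\cap S_2}\to0$$
the involution exchanges the two middle summands. It acts by $-1$ on the quotient, because $S_1\cap S_2\subset T$. Hence
$$H^i(S,\mathcal M_t|_S)^+\simeq H^i(S_1,\mathcal M_t|_{S_1}).$$
On $S_1\simeq B$ we have $H=H_1$ and $L=H_1+H_2-E$, so
$$\mathcal M_0|_{S_1}=3H_1-H_2+E,\qquad\mathcal M_1|_{S_1}=2H_1-E.$$

Since $n\ge2$, the first bundle has the same cohomology as $\mathcal O(3,-1)$. By the Künneth formula and Kodaira vanishing, this is zero in degrees $i<n$.

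The second bundle has the same cohomology as $\mathcal I_\Delta(2,0)$. The restriction map
$$H^*(X,\mathcal O_X(2))\otimes H^*(X,\mathcal O_X)\to H^*(X,\mathcal O_X(2))$$
is surjective. It is bijective in degrees at most $2n-N$, since $H^i(X,\mathcal O_X)=0$ for $0<i\le2n-N$ by Barth's theorem [Bar70]. Thus $\mathcal I_\Delta(2,0)$ has no cohomology in these degrees. $\square$

*Proof of Corollary 1.6.* Let $\mathcal P$ be the sheaf on $X$ of $1$-forms on $U$ that are homogeneous of degree two. By Euler's formula it splits, as a sheaf of vector spaces, as
$$\mathcal P=d\,\mathcal O_X(2)\oplus\Omega_X(2).$$
By hypothesis $W=V^*$, so the conormal sequence of $U$ gives
$$0\to N_X^*(2)\to W\otimes\mathcal O_X(1)\to\mathcal P\to0.$$
The last map sends $\ell\otimes\alpha$ to
$$\alpha\,d\ell=\tfrac12\,d(\ell\alpha)-\tfrac12\,(\ell\,d\alpha-\alpha\,d\ell).$$

By Corollary 1.3.a), the cokernel of the induced map on global sections is the cokernel of $S^2W\to H^0(X,\mathcal O_X(2))$, that is $H^1(\mathbb P^N,\mathcal I_X(2))$.

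On $H^1$, the second component is up to a non-zero scalar the Gaussian map
$$W\otimes H^1(X,\mathcal O_X(1))\simeq H^1(X\times X,\mathcal O(1,1))^-\to H^1(X,\Omega_X(2)).$$
It is injective by Theorem 1.5, since $1\le 2n-N$. The long exact sequence now gives the statement. $\square$
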